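\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\hol}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ov}{\overline}

\begin{document}

\title[A direct proof of the precise estimates of invariant distances]
{A direct proof of the precise estimates of invariant distances on strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp estimates of Kosi\'nski, Nikolov and \"Okten for the
Carath\'eodory distance, the Kobayashi distance and the Lempert function of a strongly
pseudoconvex domain. The lower bound comes from two explicit holomorphic functions, and the upper
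bound from a complex line and a polynomial curve. Only $\mathcal C^2$-smoothness is needed.
Together with the known pointwise asymptotics of the Bergman metric, the same constructions give
the estimates for the normalized Bergman distance when the boundary is
$\mathcal C^{2,\alpha}$-smooth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Balogh and Bonk \cite{BB} determined the Kobayashi distance $k_\Om$ of a strongly pseudoconvex
domain $\Om\subset\C^N$ up to a bounded additive error. Such a description says nothing about
points at a small distance from each other. Kosi\'nski, Nikolov and \"Okten \cite[Theorem 1]{KNO}
found one that is accurate at every scale: if $\partial\Om$ is $\mathcal C^{2,\alpha}$-smooth, then
$$\log\left(1+cA_\Om(z,w)\right)\le k_\Om(z,w)\le\log\left(1+CA_\Om(z,w)\right),$$
where
$$A_\Om(z,w)=\frac{|(z-w)_z|+\|z-w\|^2+\|z-w\|\,\delta^{1/2}(z)}{\delta^{1/2}(z)\,\delta^{1/2}(w)}.$$
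Here $\delta$ is the distance to $\partial\Om$ and $v_z$ is the complex normal component of $v$ at
a boundary point nearest to $z$. They obtained the same bounds for the Carath\'eodory distance
$c_\Om$, for the Lempert function $l_\Om$ and, on $\mathcal C^{3,1}$-smooth domains, for the
Bergman distance.

The proof in \cite{KNO} goes through complex geodesics, scaling, Gromov hyperbolicity and the
Gehring--Hayman inequality of \cite{KNT}. Nikolov and Thomas \cite{NT2} gave a shorter one, valid
for $\mathcal C^2$-smooth boundaries, which is the simplest earlier proof known to us. It takes the
lower bound at large distances from \cite{BB}, passes to a convex domain by the localization
theorem of \cite{NT1}, and applies Lempert's theorem \cite{Lem}. For the global statement about
$c_\Om$ and $l_\Om$ it refers to the arguments of \cite{KNO}, which rest on comparison theorems for
invariant distances \cite{NT1,Nik}. It does not treat the Bergman distance.

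We show that none of these results is needed. Since $c_\Om\le k_\Om\le l_\Om$, it is enough to
exhibit good holomorphic functions and good analytic discs. Two observations make this easy. First,
$e^d-1$ is comparable to the product of $\tanh d$ and $e^d$, and each factor can be estimated on its
own, for all pairs of points at once. Second, although a single peak function detects the approach
of only one of the two points to the boundary, a rational expression in two peak functions, given in
\eqref{G}, detects both.

For $c_\Om$, $k_\Om$ and $l_\Om$, the only substantial tools are H\"ormander's solution of the
$\ov\partial$-equation, used to construct the classical peak functions, and the uniformization of
planar domains. For the Bergman distance we also quote a pointwise estimate of the Bergman metric.

Section~\ref{def} fixes the notation, Section~\ref{results} states the results, and
Section~\ref{previous} relates them to earlier work. Section~\ref{prelim} recalls the peak
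functions. The lower and upper bounds are proved in Sections~\ref{lower} and~\ref{upper}.
Section~\ref{final} treats the Bergman distance and concludes the proof.

\section{Basic definitions}\label{def}

All domains are bounded, $\Delta$ is the unit disc, and $\langle z,w\rangle=\sum z_j\ov w_j$. For
$z,w\in\Om$ and $v\in\C^N$,
\begin{align*}
\tanh c_\Om(z,w)&=\sup\{|f(w)|:f\in\hol(\Om,\Delta),\ f(z)=0\},\\
\tanh l_\Om(z,w)&=\inf\{|\lambda|:\exists\varphi\in\hol(\Delta,\Om),\ \varphi(0)=z,\ \varphi(\lambda)=w\},\\
\kappa_\Om(z;v)&=\inf\{|\lambda|:\exists\varphi\in\hol(\Delta,\Om),\ \varphi(0)=z,\ \lambda\varphi'(0)=v\}.
\end{align*}
The Kobayashi distance $k_\Om$ is the largest pseudodistance below $l_\Om$. It is the integrated
form of $\kappa_\Om$, and $c_\Om\le k_\Om\le l_\Om$. All these objects decrease under holomorphic
maps. For a planar domain $V$ one has $l_V=k_V$, as is seen by lifting paths to the universal cover
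$\Delta$. These facts can be found in \cite{JP}.

Let $\beta_\Om$ be the Bergman metric and $b_\Om$ its integrated form. We normalize them by
$$\tilde\beta_\Om=\beta_\Om/\sqrt{N+1},\qquad\tilde b_\Om=b_\Om/\sqrt{N+1},$$
so that they equal $\kappa_\Om$ and $k_\Om$ when $\Om$ is a ball.

Let $\eta_p$ be the outer unit normal at $p\in\partial\Om$. For each $z\in\Om$ fix any nearest
boundary point $\pi(z)$, and put $v_z=\langle v,\eta_{\pi(z)}\rangle$. Note that
$\pi(z)-z=\delta(z)\eta_{\pi(z)}$. We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$, and $f\sim g$
if $f\lesssim g\lesssim f$. Unless stated otherwise, all constants depend only on $\Om$. Set
$$B(z,w)=|(z-w)_z|+\|z-w\|^2+\|z-w\|\,\delta^{1/2}(z),\qquad S(z,w)=\delta(z)+B(z,w).$$
Then $A_\Om(z,w)=B(z,w)/\sqrt{\delta(z)\delta(w)}$ and
\begin{equation}\label{S}
S(z,w)\sim\delta(z)+|(z-w)_z|+\|z-w\|^2 .
\end{equation}
The quantity $S$ plays the role that $|1-\langle z,w\rangle|$ has in the unit ball.

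\section{Statement of the results}\label{results}

The following theorem contains \cite[Theorem 1]{KNO}.

\begin{thm}\label{main}
Let $\Om\subset\C^N$ be a strongly pseudoconvex domain with $\mathcal C^2$-smooth boundary. There
are constants $0<c<C$ such that each $d_\Om\in\{c_\Om,k_\Om,l_\Om\}$ satisfies
$$\log\left(1+cA_\Om(z,w)\right)\le d_\Om(z,w)\le\log\left(1+CA_\Om(z,w)\right),\qquad z,w\in\Om.$$
If $\partial\Om$ is $\mathcal C^{2,\alpha}$-smooth for some $\alpha\in(0,1]$, in particular if it is
$\mathcal C^{3,1}$-smooth, the same is true for $d_\Om=\tilde b_\Om$.
\end{thm}

It is obtained by multiplying the two estimates in each of the next propositions.

\begin{prop}\label{low}
If $\Om$ is strongly pseudoconvex with $\mathcal C^2$-smooth boundary, then for $z,w\in\Om$
$$\tanh c_\Om(z,w)\gtrsim\frac{B(z,w)}{S(z,w)},\qquad
e^{c_\Om(z,w)}\gtrsim\frac{S(z,w)}{\sqrt{\delta(z)\delta(w)}}.$$
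\end{prop}

\begin{prop}\label{up}
If $\Om$ is any domain with $\mathcal C^{1,1}$-smooth boundary, then for $z,w\in\Om$
$$\tanh l_\Om(z,w)\lesssim\frac{B(z,w)}{S(z,w)},\qquad
e^{l_\Om(z,w)}\lesssim\frac{S(z,w)}{\sqrt{\delta(z)\delta(w)}}.$$
\end{prop}

\begin{prop}\label{berg}
If $\Om$ is strongly pseudoconvex with $\mathcal C^{2,\alpha}$-smooth boundary, then for $z,w\in\Om$
$$\tanh\tilde b_\Om(z,w)\sim\frac{B(z,w)}{S(z,w)},\qquad
e^{\tilde b_\Om(z,w)}\sim\frac{S(z,w)}{\sqrt{\delta(z)\delta(w)}}.$$
\end{prop}

\begin{rem}
The factor $\sqrt{N+1}$ is not displayed in \cite[Theorem 1]{KNO}, but that statement has to be read
with it. In the ball, $b_\Om=\sqrt{N+1}\,k_\Om$ is unbounded while $\log(1+CA_\Om)=k_\Om+O(1)$, so
the upper bound is false for the unnormalized distance.
\end{rem}

\section{Applications, and relationship to previous work}\label{previous}

Some results that served as tools in the earlier proofs now become consequences. For $0<c<C$ and
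$x\ge0$, the number $\log(1+Cx)$ is at most $\log(1+cx)+\log(C/c)$ and at most $(C/c)\log(1+cx)$.
So Theorem~\ref{main} gives the following comparison, of which finer forms are in \cite{NT1,Nik}.

\begin{cor}
On a strongly pseudoconvex domain with $\mathcal C^2$-smooth boundary, $l_\Om\le c_\Om+C$ and
$l_\Om\le Cc_\Om$.
\end{cor}

The Balogh--Bonk formula also follows, by the ball-box estimate, as explained in
\cite[Section 4]{KNO}. We do not recover the results of \cite{KNO} on the shape of geodesics.

The $\mathcal C^2$-smooth case of Theorem~\ref{main} is stated in \cite[Proposition 7]{NT2}, so what
is new there is the proof. Two statements go slightly beyond \cite{KNO,NT2}. One is the Bergman
estimate under $\mathcal C^{2,\alpha}$-smoothness. The other is the bound
$l_\Om\le\log(1+CA_\Om)$ on all $\mathcal C^{1,1}$-smooth domains, which follows from
Proposition~\ref{up}; its local version for $k_\Om$ is \cite[Theorem 6]{NT2}.

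Several of our ingredients are borrowed. Lemma~\ref{peak} is the classical construction of peak
functions from the Levi polynomial, and quotients by such functions are the usual test functions for
the Carath\'eodory metric; see \cite{Gra,Ran}. Two peak functions have long been used to bound
$c_\Om$ near two \emph{distinct} boundary points; see \cite{Aba,JP}. The purpose of \eqref{G} is to
do this uniformly as the points merge. In the upper bound, the use of inner tangent discs and the
idea of moving inward to depth about $S$ are familiar from \cite{FR,BB,NA,NT2}. The treatment of
distant points by polynomial curves follows Nikolov, Pflug and Thomas \cite{NPT}, and similar
families of curves appear in \cite{EN}.

\section{Preliminaries}\label{prelim}

\subsection{A defining function}
Let $\partial\Om$ be $\mathcal C^{1,1}$-smooth. Modifying the signed distance away from
$\partial\Om$, we get a function $r:\C^N\to\R$ with Lipschitz gradient, constant near infinity and
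positive outside $\ov\Om$, such that
$$\Om=\{r<0\},\qquad -r\sim\delta\ \text{ on }\Om,\qquad\nabla r(p)=\eta_p\ \text{ for }p\in\partial\Om.$$
It is $\mathcal C^2$-smooth if $\partial\Om$ is. We regard $\nabla r$ as a vector in $\C^N$, so that
$dr(x)v=\re\langle v,\nabla r(x)\rangle$. Since $\nabla r$ is Lipschitz,
\begin{equation}\label{normal}
\langle v,\nabla r(x)\rangle=v_z+O\left(\|x-\pi(z)\|\,\|v\|\right),\qquad z\in\Om,\ x,v\in\C^N.
\end{equation}

\subsection{Peak functions}
In this subsection and in Section~\ref{lower}, $\Om$ is strongly pseudoconvex with
$\mathcal C^2$-smooth boundary. The next lemma is classical; we include the proof to make its
uniformity visible.

\begin{lem}\label{peak}
There are a neighborhood $W$ of $\ov\Om$ and uniformly bounded functions $h_p\in\hol(W)$,
$p\in\partial\Om$, such that for $x\in\Om$
$$h_p(x)=\langle p-x,\eta_p\rangle+O(\|x-p\|^2),\qquad\re h_p(x)\gtrsim\delta(x)+\|x-p\|^2.$$
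\end{lem}

\begin{proof}
Replacing $r$ by $(e^{Lr}-1)/L$ with $L$ large, we may assume that $r$ is strictly plurisubharmonic
near $\partial\Om$. By Taylor's formula there are $c,\varepsilon>0$ such that the Levi polynomial
$$P(x)=\langle p-x,\eta_p\rangle-\sum_{j,k}r_{z_jz_k}(p)(x_j-p_j)(x_k-p_k)$$
satisfies $\re P(x)\ge-r(x)+c\|x-p\|^2$ for $\|x-p\|\le2\varepsilon$. Let $0\le\chi\le1$ be a
translate of a fixed cut-off function, equal to $1$ for $\|x-p\|\le\varepsilon$ and to $0$ for
$\|x-p\|\ge2\varepsilon$. Then $\Phi=\chi P+1-\chi$ is bounded, and
\begin{equation}\label{Phi}
\re\Phi(x)\ge\min\{1,-r(x)+c\|x-p\|^2\}.
\end{equation}
For a small fixed $t>0$, the set $\{r<t\}$ is pseudoconvex. On it the form $\ov\partial(1/\Phi)$,
taken to be $0$ where $\|x-p\|<\varepsilon$, is smooth, closed and uniformly bounded. By
H\"ormander's $L^2$ theorem \cite[Theorem 4.4.2]{Hor} and interior estimates, it equals
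$\ov\partial\psi$ with $|\psi|\le C_0$ on $\{r<t/2\}$. Put
$$h_p=\frac{\Phi}{1+(C_0-\psi)\Phi},\qquad\text{that is,}\qquad\frac1{h_p}=\frac1\Phi-\psi+C_0 .$$
On a small ball of fixed radius about $p$, the function $h_p$ is holomorphic and equals
$P+O(|P|^2)$. Off this ball, on $W=\{r<t'\}$ with $t'>0$ small, \eqref{Phi} gives
$\re(1/h_p)\ge\re(1/\Phi)\gtrsim1$, so $h_p$ is holomorphic and bounded there too. Finally,
$|h_p|\gtrsim|\Phi|$ on $\Om$, and hence
$\re h_p=|h_p|^2\re(1/h_p)\gtrsim|\Phi|^2\re(1/\Phi)=\re\Phi$. Now apply \eqref{Phi}.
\end{proof}

For $z\in\Om$ put
$$f_z=h_{\pi(z)}+\delta(z).$$

\begin{lem}\label{f}
For $x,z,w\in\Om$,
\begin{gather}
\re f_z(x)\gtrsim\delta(z)+\delta(x)+\|x-z\|^2,\label{f1}\\
|f_z(x)|\sim S(z,x),\label{f2}\\
|f_z(x)-f_z(w)|\lesssim|f_w(x)|+\sqrt{|f_z(w)|\,\re f_w(x)}.\label{f3}
\end{gather}
\end{lem}

\begin{proof}
Let $p=\pi(z)$ and $q=\pi(w)$. Since $\|z-p\|^2\lesssim\delta(z)$, we have
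$\delta(z)+\|x-p\|^2\sim\delta(z)+\|x-z\|^2$. Thus Lemma~\ref{peak} gives \eqref{f1}, and also
$f_z(x)=(z-x)_z+O(\delta(z)+\|x-z\|^2)$. These two facts and \eqref{S} give \eqref{f2}.

By the Cauchy estimates, $dh_p(\xi)=-\langle\,\cdot\,,\eta_p\rangle+O(\|\xi-p\|)$ on a fixed
neighborhood of $\ov\Om$. Therefore
$$f_z(x)-f_z(w)=\langle w-x,\eta_p\rangle+O\left(\|x-w\|^2+\|w-p\|\,\|x-w\|\right);$$
integrate along the segment if $\|x-w\|$ is small, and use boundedness otherwise. We may replace
$\eta_p$ by $\eta_q$ here, because $\|\eta_p-\eta_q\|\lesssim\|p-q\|\le2\|w-p\|$. So
$$|f_z(x)-f_z(w)|\lesssim S(w,x)+\|w-p\|\,\|x-w\|.$$
As $S(w,x)\sim|f_w(x)|$, $\|w-p\|^2\lesssim|f_z(w)|$ and $\|x-w\|^2\lesssim\re f_w(x)$, this proves
\eqref{f3}.
\end{proof}

\section{Proof of Proposition \ref{low}}\label{lower}

The main step is the following lemma. Its last assertion is used only for the Bergman distance.

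\begin{lem}\label{key}
For any $z,w\in\Om$ there is $G\in\hol(\Om)$ such that $\re G>0$,
$$|G(z)|\lesssim\frac{\delta(z)}{S(z,w)},\qquad|G(w)|\gtrsim\frac{S(z,w)}{\delta(w)},$$
and $\delta^2\lesssim|G|\lesssim1/\delta$ on $\Om$.
\end{lem}

\begin{proof}
Let $s=|f_z(w)|$, so that $s\sim S(z,w)$. With a constant $K$ to be chosen, define
\begin{equation}\label{G}
E=\frac{f_z}{f_z+s},\qquad Q=\frac{E}{E(w)},\qquad H=\frac{s}{f_w},\qquad G=HQ^2+KE.
\end{equation}
The function $H$ is large at $w$, the factor $Q^2$ makes the product small at $z$, and the term $KE$
will restore the positivity of the real part.

Since $\re f_z>0$, we have $|f_z+s|\ge\max\{|f_z|,s\}$ and $\re(1/E)>1$. Hence
$$|E|\le\min\left\{1,\frac{|f_z|}s\right\},\qquad\re E>|E|^2,\qquad
|E-E(w)|=\frac{s\,|f_z-f_z(w)|}{|f_z+s|\,|f_z(w)+s|}\le\frac{|f_z-f_z(w)|}{s}.$$
Also $|E(w)|\ge1/2$, so $|Q|\le2|E|$. By \eqref{f3} and the identity $\re H=s\re f_w/|f_w|^2$,
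$$|H|\,|Q-1|\le\frac{2|f_z-f_z(w)|}{|f_w|}\lesssim1+\sqrt{\re H}.$$
Write $Q=|Q|e^{i\vartheta}$. Then $|e^{2i\vartheta}-1|=2|\sin\vartheta|\le2|Q-1|$, because
$|\sin\vartheta|$ is the distance from $1$ to the line $\R Q$. It follows that
$$\re(HQ^2)\ge|Q|^2\left(\re H-2|H|\,|Q-1|\right)
\ge|Q|^2\left(\re H-C\sqrt{\re H}-C\right)\ge-C_1|E|^2 ,$$
since $x-C\sqrt x-C$ is bounded below for $x\ge0$. Taking $K=C_1+1$, we obtain $\re G>|E|^2$.

It remains to evaluate $G$ by means of \eqref{f1} and \eqref{f2}. At $z$ we have
$|E(z)|\lesssim\delta(z)/s$ and $|H(z)|\lesssim s/\delta(z)$, so $|G(z)|\lesssim\delta(z)/s$. At $w$
we have $Q(w)=1$ and $\re f_w(w)\sim|f_w(w)|\sim\delta(w)$, so
$|G(w)|\ge\re H(w)\sim s/\delta(w)$. Finally, $f_z$ and $s$ are bounded and
$|f_z|,|f_w|\gtrsim\delta$. Therefore $\delta^2\lesssim|E|^2<|G|\le4|H|+K\lesssim1/\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
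The Poincar\'e metric of the right half-plane is $|d\zeta|/(2\re\zeta)$, which is at least
$\frac12\left|d\log|\zeta|\right|$. So Lemma~\ref{key} gives the second estimate:
$$c_\Om(z,w)\ge\frac12\log\frac{|G(w)|}{|G(z)|}\ge\log\frac{S(z,w)}{\sqrt{\delta(z)\delta(w)}}-C.$$

For the first one, let $z\ne w$ and $\nu=(w-z)/\|w-z\|$. Choose $|\omega|=1$ with
$\omega(w-z)_z\ge0$, and consider the polynomial
$$F(x)=\omega\,(x-z)_z+\langle x-z,\nu\rangle^2+\delta^{1/2}(z)\langle x-z,\nu\rangle .$$
Then $F(z)=0$, $F(w)=B(z,w)$, and $|F(x)|\le B(z,x)\lesssim|f_z(x)|$ on $\Om$ by \eqref{f2}. Thus a
fixed multiple of $F/f_z$ maps $\Om$ to $\Delta$ and vanishes at $z$. Its modulus at $w$ is
comparable to $B(z,w)/S(z,w)$.
\end{proof}

\section{Proof of Proposition \ref{up}}\label{upper}

In this section $\Om$ is any domain with $\mathcal C^{1,1}$-smooth boundary. We shall join $z$ to
$w$ by a polynomial curve and estimate the distance in the planar domain that this curve maps into
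$\Om$.

Let $U=\{\lambda\in\C:|\lambda-1/2|<3\}$ and $0<m\le M$. Call a $\mathcal C^1$ function $u:U\to\R$
\emph{$(m,M)$-admissible} if $|u|$, $|\nabla u|$ and the Lipschitz constant of $\nabla u$ are at
most $M$, and
$$u(0)<0,\qquad u(1)<0,\qquad u(t)\le-m\,t(1-t)\quad\text{for }0\le t\le1.$$

\begin{lem}\label{curve}
There are $m,M$ such that any $z,w\in\Om$ admit a polynomial map $\varphi:\C\to\C^N$ with
$\varphi(0)=z$ and $\varphi(1)=w$, for which $u=(r\circ\varphi)/S(z,w)$ is $(m,M)$-admissible.
\end{lem}

\begin{proof}
Write $S=S(z,w)$ and $p=\pi(z)$. A small constant $S_0>0$ is fixed in Case I.

\textit{Case I.} $S\le S_0$. Choose $L>0$ such that $r(x)+L\|x\|^2$ is convex, and put
$$\varphi(\lambda)=z+\lambda(w-z)-(2L+2)\,S\,\lambda(1-\lambda)\,\eta_p .$$
On $U$ we have $\|\varphi-p\|+\|\varphi'\|\lesssim S^{1/2}$ and
$|(\varphi')_z|+\|\varphi''\|\lesssim S$. The gradient of $r\circ\varphi$ is the complex conjugate
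of $\langle\varphi',\nabla r\circ\varphi\rangle$. It is $O(S)$ by \eqref{normal}, and its Lipschitz
constant is $O(\sup_U\|\varphi''\|+\sup_U\|\varphi'\|^2)=O(S)$. Since $|r(z)|\lesssim S$, this gives
the bounds on $u$ and $\nabla u$.

Let $t\in[0,1]$ and $x=z+t(w-z)$. By convexity,
$$r(x)\le(1-t)r(z)+t\,r(w)+L\,t(1-t)\|z-w\|^2\le LS\,t(1-t).$$
The segment from $x$ to $\varphi(t)$ lies within $O(S^{1/2})$ of $p$. If $S_0$ is small, the
derivative of $r$ in the direction $\eta_p$ is therefore at least $1/2$ along it. Hence
$r(\varphi(t))\le r(x)-(L+1)S\,t(1-t)\le-S\,t(1-t)$.

\textit{Case II.} $S>S_0$. Now $S\sim1$, so we may ignore the division by $S$. By compactness, it is
enough to treat pairs $(z,w)$ near a given $(z_0,w_0)\in\ov\Om\times\ov\Om$. Take a $\mathcal C^1$
path $\gamma:[0,1]\to\ov\Om$ from $z_0$ to $w_0$ with $\gamma((0,1))\subset\Om$, transversal to
$\partial\Om$ at each endpoint that lies on $\partial\Om$.

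There is $m>0$ such that $r(\psi(t))\le-m\,t(1-t)$ for all paths $\psi$ that have endpoints in $\Om$
and are sufficiently $\mathcal C^1$-close to $\gamma$. Indeed, on a fixed interval at a boundary
endpoint, $r\circ\psi$ decreases at a rate at least $m$ as $t$ moves away from that endpoint, and
for the remaining $t$ we have $r\circ\psi\le-m$. By Weierstrass' theorem, fix a polynomial map $P$
that is $\mathcal C^1$-close to $\gamma$ on $[0,1]$, and put
$$\varphi(\lambda)=P(\lambda)+(1-\lambda)(z-P(0))+\lambda(w-P(1)).$$
For $(z,w)$ near $(z_0,w_0)$, the restriction of $\varphi$ to $[0,1]$ is such a path $\psi$. Also
$\varphi'$ and $\varphi''$ are uniformly bounded on $U$, which gives $M$.
\end{proof}

In the next lemma, the second inequality is used only for the Bergman distance.

\begin{lem}\label{plane}
Let $u$ be $(m,M)$-admissible, let $\theta>0$, and let $V$ be the component of
$\{\lambda\in U:u(\lambda)<0\}$ containing $[0,1]$. There is a polygonal path $\sigma$ from $0$ to
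$1$ in $V$ such that
$$\int_\sigma\kappa_V\le\frac12\log\frac1{u(0)u(1)}+C,\qquad\int_\sigma|u|^\theta\kappa_V\le C,$$
where $C$ depends only on $m$, $M$ and $\theta$.
\end{lem}

\begin{proof}
By the symmetry $\lambda\mapsto1-\lambda$, it suffices to join $0$ to $1/2$, with $|u(0)|$ in place
of $u(0)u(1)$. Define $g$, $a\in\C$ and $R>0$ by
$$g(\lambda)=u(0)+du(0)\lambda+M|\lambda|^2=M\left(|\lambda-a|^2-R^2\right).$$
By Taylor's formula, $u\le g\le u+2M|\lambda|^2$ on $U$. Moreover, $|a|\le1/2$ and
$|a|^2<R^2\le5/4$. So the disc $D=\{g<0\}$ contains $0$ and lies in $V$. For $\lambda\in D$, the
$\kappa_D$-length of the segment $[a,\lambda]$ is
\begin{equation}\label{radius}
\frac12\log\frac{R+|\lambda-a|}{R-|\lambda-a|}\le\frac12\log\frac{5M}{|g(\lambda)|}.
\end{equation}
For $t_0=m/(8M)$ we have $g(t_0)\le-mt_0/2+2Mt_0^2=-mt_0/4$, so $t_0\in D$. Take the path
$$[0,a]\cup[a,t_0]\cup[t_0,1/2].$$
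By \eqref{radius} and $\kappa_V\le\kappa_D$, the first segment has length at most
$\frac12\log(5M/|u(0)|)$, and the second has bounded length. On the third, $u\le-mt_0/2$, so the
distance to $\partial V$ is at least $mt_0/(2M)$ and the length is again bounded. This proves the
first inequality.

Since $|u|\le M$, only $[0,a]$ matters for the second. There
$|g(\lambda)|\ge M(|a|^2-|\lambda-a|^2)\ge M|\lambda|^2$, and so $|u|\le3|g|$. Consequently,
\[
\int_{[0,a]}|u|^\theta\kappa_V\le(3M)^\theta\int_0^R\frac{R\,dx}{(R^2-x^2)^{1-\theta}}\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{up}]
Write $B=B(z,w)$ and $S=S(z,w)$. Take $\varphi$ and $u$ from Lemma~\ref{curve}, and $V$ from
Lemma~\ref{plane}. Since $\varphi(V)\subset\Om$, we get the second estimate:
$$l_\Om(z,w)\le l_V(0,1)=k_V(0,1)\le\frac12\log\frac{S^2}{r(z)r(w)}+C
\le\log\frac{S}{\sqrt{\delta(z)\delta(w)}}+C'.$$

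For the first one, let $v=w-z\ne0$. We have $|\langle v,\nabla r(z)\rangle|\lesssim B$ by
\eqref{normal}, and $\|v\|^2\le B^2/\delta(z)$. Hence
$$r(z+\lambda v)\le-c\,\delta(z)+C|\lambda|B+C|\lambda|^2B^2/\delta(z),$$
which is negative for $|\lambda|<c'\delta(z)/B$. This affine disc shows that
\[
\tanh l_\Om(z,w)\le\min\left\{1,\frac{B}{c'\delta(z)}\right\}\lesssim\frac{B}{\delta(z)+B}=\frac BS.\qedhere
\]
\end{proof}

\section{Proofs of Proposition \ref{berg} and Theorem \ref{main}}\label{final}

We use one published fact about the Bergman metric. If $\Om$ is strongly pseudoconvex with
$\mathcal C^{2,\alpha}$-smooth boundary and $\theta=\alpha/2$, then
\begin{equation}\label{pointwise}
\left(1+C\delta^\theta(x)\right)^{-1}\le\frac{\tilde\beta_\Om(x;v)}{\kappa_\Om(x;v)}\le1+C\delta^\theta(x),
\qquad x\in\Om,\ v\ne0.
\end{equation}
This is due to Nikolov and Trybu{\l}a \cite[Theorem 1 and the inequalities preceding
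Corollary 3]{NTr}: the quotient lies between $s_\Om^{N+1}$ and $s_\Om^{-N-1}$, where the squeezing
function $s_\Om$ is positive and continuous, and $s_\Om\ge1-C\delta^\theta$ near $\partial\Om$. The
$\mathcal C^3$-smooth case, which is enough for the theorem of \cite{KNO}, is in \cite{FW,DF}.

\begin{proof}[Proof of Proposition \ref{berg}]
Integrating \eqref{pointwise} gives $\tilde b_\Om\sim k_\Om$. Hence
$\tanh\tilde b_\Om\sim\tanh k_\Om\sim B/S$, by Propositions~\ref{low} and~\ref{up}. For the second
estimate we reuse the curve $\varphi$ and the function $G$.

Take $\varphi$, $u$, $V$ and $\sigma$ from Lemmas~\ref{curve} and~\ref{plane}. On $V$ we have
$\delta\circ\varphi\lesssim|u|$. Measuring the path $\varphi\circ\sigma$ with \eqref{pointwise}, we
obtain
$$\tilde b_\Om(z,w)\le\int_\sigma\left(1+C|u|^\theta\right)\kappa_V
\le\log\frac{S(z,w)}{\sqrt{\delta(z)\delta(w)}}+C'.$$

Next take $G$ from Lemma~\ref{key} and put $y=\log|G|$. Then
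$\kappa_\Om\ge|dG|/(2\re G)\ge|dy|/2$. The bounds $\delta^2\lesssim|G|\lesssim1/\delta$ give
$\delta\lesssim e^{-|y|/2}$. So \eqref{pointwise} yields
$$\tilde\beta_\Om\ge\tfrac12\,\mu(y)\,|dy|,\qquad\text{where }\ \mu(t)=\left(1+Ce^{-\theta|t|/2}\right)^{-1}.$$
Since $1-\mu$ is integrable on $\R$, integration along any path from $z$ to $w$ gives
\[
\tilde b_\Om(z,w)\ge\frac12\left|\int_{y(z)}^{y(w)}\mu(t)\,dt\right|
\ge\frac{y(w)-y(z)}2-C\ge\log\frac{S(z,w)}{\sqrt{\delta(z)\delta(w)}}-C'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=d_\Om(z,w)$. By Propositions~\ref{low} and~\ref{up} together with $c_\Om\le k_\Om\le l_\Om$,
or by Proposition~\ref{berg} in the Bergman case,
$$e^d\tanh d\sim\frac{S(z,w)}{\sqrt{\delta(z)\delta(w)}}\cdot\frac{B(z,w)}{S(z,w)}=A_\Om(z,w).$$
On the other hand,
$$e^d\tanh d=(e^d-1)\,\frac{e^{2d}+e^d}{e^{2d}+1},$$
and the last fraction lies between $1$ and $2$. Thus $e^d-1\sim A_\Om(z,w)$, which is the assertion.
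\end{proof}

\end{document}
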